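# A short proof that magnetic simplicity is determined by scattering data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herreros proved that a magnetic system with the same exterior and the same scattering data as a simple one is itself simple. Her proof develops an index theory for magnetic geodesics. We give a short, self-contained proof in every dimension, replacing that theory by one scalar inequality: the Jacobian $j$ of polar coordinates satisfies $(\log j)''\le C$. The proof also shows that a strictly convex system is simple exactly when its exit maps are everywhere defined and have no critical points.

## 1. Introduction

### Definitions

A *magnetic system* $(M,g,\Omega)$ is a smooth, compact, connected Riemannian manifold of dimension $n\ge2$, with nonempty boundary and a closed 2-form $\Omega$. Define $Y$ by $\langle Y\xi,\eta\rangle=\Omega(\xi,\eta)$. Throughout, *geodesic* means a unit-speed solution of
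$$\nabla_{\dot\gamma}\dot\gamma=Y\dot\gamma ,$$
and $\gamma_v$ is the geodesic with $\dot\gamma_v(0)=v$. A *segment* is a geodesic restricted to a compact interval.

Embed $M$ in a closed $n$-manifold $N$ and extend $g$ and $\Omega$ smoothly, so that geodesics exist for all time. We use $d\Omega=0$ only on $M$. Write $M=\{\rho\ge0\}$, where $0$ is a regular value of $\rho\in C^\infty(N)$. The system is *strictly convex* if
$$(\rho\circ\gamma_v)''(0)<0\quad\text{for every unit vector $v$ tangent to }\partial M. \tag{1}$$
This is the condition $\mathrm{II}(v)>\langle Yv,\nu\rangle$ of [DPSU, H], where $\nu$ is the inward normal.

For $v\in S_xM$ put
$$\tau(v)=\inf\{t\ge0:\gamma_v(t)\notin M\}\in[0,\infty],\qquad \exp_x(tv)=\gamma_v(t)\quad(t\ge 0),$$
and let $D_x=\{tv: v\in S_xM,\ 0\le t\le\tau(v)\}\subset T_xM$. The map $\exp_x:T_xM\to N$ is smooth away from $0$. It is $C^1$ at $0$ with $d_0\exp_x=I$, because in coordinates $\gamma_v(t)=x+tv+t^2f(v,t)$ with $f$ smooth.

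Following [DPSU], the system is *simple* if it is strictly convex and $\exp_x:D_x\to M$ is a diffeomorphism for every $x\in M$. Here a diffeomorphism is a homeomorphism whose differential is everywhere invertible.

For $x\in\partial M$, let $H_x\subset S_xM$ be the open hemisphere of strictly inward vectors. The *exit map*
$$\sigma_x(v)=\gamma_v(\tau(v))\in\partial M$$
is defined for those $v\in H_x$ with $\tau(v)<\infty$. For such $v$ we call $\gamma_v|_{[0,\tau(v)]}$ a *chord*. The exit maps make up the *restricted scattering relation*. The full scattering relation also records the exit direction.

### The theorem and previous work

The main theorem of [H] says that simplicity can be read from boundary and scattering data. Its precise form, in §4 of that paper, is as follows.

**Theorem A (Herreros).** *Let the magnetic systems $M$ and $\widehat M$ be domains in larger manifolds whose metrics and magnetic fields agree outside these domains. Suppose that they have the same restricted scattering relation. If $\widehat M$ is simple, then so is $M$.*

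The theorem allows the rigidity results of [DPSU] to be applied when only one of the two systems is known to be simple.

The only proof I know is the original one, and later work such as [MT] quotes it. That proof introduces a magnetic index form and proves an index lemma and its time reversal. It analyses the form at and beyond the first conjugate point, and then follows the form along families of geodesics. It ends with separate global arguments for boundary and interior base points.

When $\Omega=0$, classical index theory and the characterizations of simplicity in [PSU, §3.8] are available. A recent criterion in terms of the index forms of chords is [Am, Proposition 2.2]. For surfaces with $\Omega=0$, Wen [W] proved scattering rigidity without assuming that the second boundary is convex.

### What is new

We prove the following criterion directly.

**Theorem B.** *A strictly convex magnetic system is simple if and only if, for every $x\in\partial M$, the exit map $\sigma_x$ is defined on all of $H_x$ and has no critical point.*

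*Theorem B implies Theorem A.* By continuity, the two metrics, their first derivatives and the two fields agree along the common boundary. So $M$ is strictly convex, and the two systems have the same hemispheres $H_x$. They have the same exit maps by hypothesis. Apply Theorem B first to $\widehat M$ and then to $M$. ∎

Theorem B needs no comparison system. It does not assume that $\sigma_x$ is injective, or that chords have distinct endpoints, a fact which [H] obtains from $\widehat M$.

The main contribution is the proof. It uses no index form, action functional, Morse or Maslov index, or comparison theorem, and no lemma from [H] or [DPSU]. Beyond calculus, it needs only elementary covering space theory and Brouwer's fixed point theorem. The index theory of [H] is replaced by the short Lemmas 2 and 3.

Several ingredients are known. Detecting conjugate endpoints from $d\sigma_x$, and shrinking a chord to a point, are ideas from [H]. Lemma 2 is the traced Riccati equation of Raychaudhuri and Bishop; for magnetic versions see [As] and its references. The connectedness argument for non-trapping is standard (compare [PW]), and the covering argument goes back to Hadamard. All of these are proved below.

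Section 5 is a supplement on Herreros' second theorem, about closed orbits. It is not needed for Theorems A and B.

## 2. Convexity

From now on $M$ is strictly convex. By (1), a geodesic tangent to $\partial M$ lies outside $M$ just before and just after the tangency.

**Lemma 1.**

(a) *A segment of positive length in $M$ can meet $\partial M$ only at its endpoints, and only transversally.*

(b) *There is $\varepsilon>0$ such that every segment in $\{\rho>-\varepsilon\}$ with both endpoints in $M$ lies in $M$.*

(c) *The function $\tau:SM\to[0,\infty]$ is continuous, and it is smooth where $0<\tau<\infty$.*

*Proof.* (a) Such a segment cannot be tangent to $\partial M$, and a meeting at an interior time would be a tangency.

(b) By (1) and compactness, there is $\varepsilon>0$ such that, for every geodesic $\gamma$, we have $(\rho\circ\gamma)''<0$ at each critical point of $\rho\circ\gamma$ where $|\rho|\le\varepsilon$. So $\rho\circ\gamma$ has no interior minimum with value in $(-\varepsilon,0)$.

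(c) Since $N\setminus M$ is open, $\tau$ is upper semicontinuous. If $0<t<\tau(v)$, then $\gamma_v(t)$ is an interior point by (a). Hence (b) gives $\tau\ge t$ near $v$, so $\tau$ is also lower semicontinuous. Smoothness follows from (a) and the implicit function theorem. ∎

## 3. The Jacobian

Primes on vector fields denote covariant derivatives along a geodesic $\gamma$. Differentiating the geodesic equation shows that the variation field of a family of geodesics satisfies
$$J''=YJ'+QJ,\qquad\text{where } QJ=(\nabla_JY)\dot\gamma-R(J,\dot\gamma)\dot\gamma. \tag{2}$$
In particular $\dot\gamma$ is a solution. For two solutions put
$$W(J,K)=\langle J',K\rangle-\langle J,K'\rangle-\langle YJ,K\rangle .$$
Since $Y$ is skew and $R(\cdot,\dot\gamma)\dot\gamma$ is symmetric,
$$W'=(\nabla_J\Omega)(\dot\gamma,K)-(\nabla_K\Omega)(\dot\gamma,J)-(\nabla_{\dot\gamma}\Omega)(J,K)=-d\Omega(\dot\gamma,J,K).$$
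So $W$ is constant along segments in $M$. In particular, so is $W(J,\dot\gamma)=\langle J',\dot\gamma\rangle$.

Given $v\in S_xM$, complete it to an orthonormal basis $v,e_2,\dots,e_n$. Along $\gamma_v$, let $J_1=\dot\gamma_v$. For $i\ge2$, let $J_i$ solve (2) with $J_i(0)=0$ and $J_i'(0)=e_i$. Evaluating at $t=0$ gives
$$W(J_i,J_k)=0\qquad(1\le i,k\le n). \tag{3}$$

The $J_i$ are the partial derivatives of the map $(v,t)\mapsto\gamma_v(t)$ on $S_xM\times\mathbb R$. Its Jacobian
$$j(v,t)=|J_1(t)\wedge\dots\wedge J_n(t)|$$
is continuous on $SM\times\mathbb R$, and equals $t^{n-1}|\det d_{tv}\exp_x|$ for $t>0$. We record three elementary properties.

*Short times.* For $i\ge2$ we have $J_i(t)=te_i+O(t^2)$ in a parallel frame, uniformly in $v$. So $j(v,0)=0$, and there is $\delta>0$ with
$$j(v,t)>0\qquad(v\in SM,\ 0<|t|\le\delta). \tag{4}$$

*Symmetry.* For a segment $\gamma:[a,b]\to M$,
$$j(\dot\gamma(a),b-a)>0\iff j(\dot\gamma(b),a-b)>0. \tag{5}$$
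Indeed, the fields $J_i$ based at time $a$ span the $n$-dimensional space $L_a$ of solutions of (2) with $\langle J',\dot\gamma\rangle\equiv0$ and $J(a)\in\mathbb R\dot\gamma(a)$. The left side of (5) says that the evaluation map $L_a\to T_{\gamma(b)}M/\mathbb R\dot\gamma(b)$ is onto. Equivalently, its kernel $L_a\cap L_b$ is one-dimensional. This condition is symmetric in $a$ and $b$.

*Exit maps.* Let $v\in H_x$ with $\tau=\tau(v)<\infty$. Then $d\sigma_x(e_i)=J_i(\tau)+d\tau(e_i)J_1(\tau)$, and $J_1(\tau)$ is transverse to $\partial M$. Hence
$$d_v\sigma_x\text{ is invertible}\iff j(v,\tau(v))>0. \tag{6}$$

Since $Q$ depends only on $\dot\gamma$ and $SM$ is compact, we can fix $c$ with $\operatorname{tr}Q\le2c$ on $SM$.

**Lemma 2.** *If $\gamma_v$ stays in $M$ between times $0$ and $t$, and $j(v,t)>0$, then*
$$\partial_t^2\log j(v,t)\le 2c .$$

*Proof.* In a parallel orthonormal frame, let $A$ be the matrix with columns $J_1,\dots,J_n$. Then $j=|\det A|$. Put $U=A'A^{-1}$, so that $(\log j)'=\operatorname{tr}U$. Equation (3) says that $U-Y=U^{\mathsf T}$. By (2),
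$$U'=A''A^{-1}-U^2=Q-(U-Y)U=Q-U^{\mathsf T}U .$$
Therefore $(\log j)''=\operatorname{tr}Q-\operatorname{tr}(U^{\mathsf T}U)\le2c$. ∎

The next lemma says that, in a continuous family of segments, the first conjugate point can enter only through the endpoint. The times $T_s$ may be negative.

**Lemma 3.** *Let $(v_s,T_s)$, $0\le s\le1$, be a continuous path in $SM\times\mathbb R$ such that $\gamma_{v_s}$ stays in $M$ between times $0$ and $T_s$. Suppose that $T_0=0$ and that $j(v_s,T_s)>0$ for all $s>0$. Then $j(v_1,rT_1)>0$ for all $r\in(0,1]$.*

*Proof.* For $s\in(0,1]$ we have $T_s\ne0$. Put
$$h_s(r)=e^{-c(rT_s)^2}j(v_s,rT_s).$$
By (4), there is $r_0\in(0,1)$ such that every $h_s$ is positive on $(0,r_0]$. The functions
$$m(s)=\min_{[r_0,1]}h_s,\qquad \mu(s)=\min\{h_s(r_0),h_s(1)\}$$
are continuous on $(0,1]$, with $m\ge0$ and $\mu>0$.

If $m(s)>0$, then $\log h_s$ is concave on $[r_0,1]$ by Lemma 2. Its minimum is then attained at an endpoint, so $m(s)=\mu(s)$. Thus the continuous function $m/\mu$ takes only the values $0$ and $1$. By (4) it is positive for small $s$, because $T_0=0$. Hence $m(1)>0$. ∎

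## 4. Proof of Theorem B

If $M$ is simple, then each $D_x$ is compact, so $\tau$ is finite. The exit maps have no critical points by (6).

Conversely, assume that every $\sigma_x$ is defined on all of $H_x$ and has no critical point.

**Step 1: $\tau$ is bounded, and every segment of positive length in $M$ lies on a chord.**

Let $\partial_+SM$ be the compact set of unit vectors over $\partial M$ that are inward or tangent. On this set $\tau$ is finite and continuous, hence bounded. So
$$E=\{\dot\gamma_u(t):u\in\partial_+SM,\ 0\le t\le\tau(u)\}$$
is compact and nonempty. It is also the set of $v\in SM$ such that $\gamma_v(t)\notin M$ for some $t<0$, so it is open in $SM$. Since $SM$ is connected, $E=SM$. Both claims follow.

**Step 2: $j(v,t)>0$ whenever $v\in SM$ and $0<t\le\tau(v)$.**

Let $\gamma=\gamma_u$ be a chord, with $u\in H_x$. Choose a path $v_s$ in $S_xM$ such that $v_0$ is tangent to $\partial M$, $v_s\in H_x$ for $s>0$, and $v_1=u$. Put $T_s=\tau(v_s)$. By Lemma 1(c) and (6), Lemma 3 applies. It gives $j(u,t)>0$ for $0<t\le\tau(u)$. By (5),
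$$j(\dot\gamma(t),-t)>0\qquad(0<t\le\tau(u)).$$

Now fix $b\in(0,\tau(u)]$ and apply Lemma 3 again, with $v_s=\dot\gamma(sb)$ and $T_s=-sb$. We obtain $j(\dot\gamma(b),a-b)>0$ for $0\le a<b$. By (5),
$$j(\dot\gamma(a),b-a)>0\qquad(0\le a<b\le\tau(u)).$$
By Step 1, this covers every segment of positive length in $M$.

**Step 3: $\exp_x:D_x\to M$ is a diffeomorphism for every $x\in M$.**

By Step 2, and since $d_0\exp_x=I$, the $C^1$ map $\exp_x:T_xM\to N$ has invertible differential at every point of $D_x$. For $tv$ close enough to $D_x$, the segment $\gamma_v|_{[0,t]}$ lies in $\{\rho>-\varepsilon\}$. So, by Lemma 1(b), $D_x$ is relatively open in $\exp_x^{-1}(M)$. The inverse function theorem now shows that $\exp_x:D_x\to M$ is a local homeomorphism. This holds whether or not $x\in\partial M$.

By Step 1 and Lemma 1(c), $D_x$ is compact, so this map is a covering. Since $D_x$ is star-shaped, it is a universal covering.

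Take $x$ in the interior of $M$. Then $\tau$ is positive, finite and continuous on $S_xM$, so $D_x$ is homeomorphic to a closed ball. By Brouwer's theorem every deck transformation has a fixed point, and is therefore the identity. Thus $M$ is simply connected. Consequently, for every $x\in M$, the covering $\exp_x:D_x\to M$ is a homeomorphism. Its differential is everywhere invertible, so $M$ is simple. ∎

This completes the proofs of Theorems A and B.

## 5. Supplement: closed orbits determine the scattering relation

Herreros' second theorem [H, Theorem 2] is the case $n=2$ of Theorem C below. Her proof uses Epstein's theorem on periodic flows on 3-manifolds [E] and a count over the base of a Seifert fibration. A return map gives a shorter proof that works in all dimensions.

Unlike the proof above, this one rests on two cited results. Let $P$ be a homeomorphism of a connected manifold without boundary.

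* **Montgomery [Mo].** If every point is periodic under $P$, then $P$ has finite order.
* **Newman [Ne].** If $P$ has finite order and is the identity on a nonempty open set, then $P$ is the identity.

Write $\mathcal S(v)=\dot\gamma_v(\tau(v))$ for the full scattering relation on $\partial_+SM$. Let $\partial_-SM$ be the set of outward or tangent unit vectors over $\partial M$.

**Theorem C.** *Let $N$ and $\widehat N$ be closed manifolds of dimension $n\ge2$, with metrics and magnetic fields, all of whose geodesics are closed. Suppose that they agree outside compact smooth domains $M\subset N$ and $\widehat M\subset\widehat N$. If $\widehat M$ is strictly convex and every geodesic of $\widehat N$ passes through $\widehat M$ at most once per period, then $\mathcal S=\widehat{\mathcal S}$.*

*Proof.* As before, $M$ is strictly convex. For $v\in\partial_+SM$, the geodesic $\gamma_v$ is closed and lies outside $M$ just before time $0$, so $\tau(v)<\infty$. Thus $\mathcal S$ is continuous by Lemma 1(c). The same argument in backward time gives a continuous inverse. So $\mathcal S$, and likewise $\widehat{\mathcal S}$, is a homeomorphism $\partial_+SM\to\partial_-SM$ that fixes the tangent vectors. Put $P=\widehat{\mathcal S}^{-1}\circ\mathcal S$.

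An orbit of $N$ that enters $M$ transversally at $v$ leaves at $\mathcal Sv$. It then follows an orbit of $\widehat N$ until it next reaches $\partial M$. That orbit passes through $\widehat M$ only once per period, so the next entry is at $Pv$. Thus, on strictly inward vectors, $P$ is the first return map of the flow of $N$. A closed orbit crosses $\partial M$ finitely often per period, so every point is periodic under $P$.

Extend $P$ by the identity on $\partial_-SM$. This gives a pointwise periodic homeomorphism of the closed manifold $\partial(SM)$. It fixes a nonempty open subset of each component pointwise, and in particular preserves each component. By the theorems of Montgomery and Newman, $P$ is the identity. ∎
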